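\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\OB}{\mathrm{OB}}

\title{The optimal exponent for read-once branching programs on CNFs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case size of non-deterministic (syntactic) read-once branching programs ({\sc nrobp}s) for {\sc cnf}s with $n$ variables and primal treewidth $k$, up to an error in the exponent that is exponentially small in $k$. For every $k\geq 1$ there are monotone $2$-{\sc cnf}s, with at most three occurrences of each variable, that require size $n^{k\log_3 2}$. Conversely, every {\sc cnf} of treewidth $k$ has an {\sc obdd} of size $O_k(n^{k\log_3 2+O(2^{-k/8})})$. Hence the best constant in Razgon's lower bound $n^{k/c}$ is $c=\log_2 3$.

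We also show that {\sc nrobp}s and {\sc obdd}s have exactly the same worst-case exponent for each $k$, and that the binary logarithm of the worst-case size is $(1+o(1))k\log_3(n/k)$ whenever $k$ and $n/k$ both tend to infinity.
\end{abstract}

\section{Introduction}
\subsection{Statement of results and motivation}
A {\sc cnf} formula with $n$ variables whose primal graph has treewidth $k$ can be compiled into a Decomposable Negation Normal Form ({\sc dnnf}), and even into a decision-{\sc dnnf}, of size $O(2^kn)$ \cite{Darwiche,Oztok}. Ordered Binary Decision Diagrams ({\sc obdd}s) achieve size $n^{O(k)}$ \cite{FPV}. Razgon showed that the exponent has to grow with $k$. He first proved a lower bound of $\Omega(n^{k/4})$ for {\sc obdd}s \cite{RazKR}. He then proved a lower bound of $n^{k/c}$ for the much stronger non-deterministic read-once branching programs ({\sc nrobp}s) \cite{Raz}, where the proof gives a constant $c>4000$.

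These bounds have since been extended to oblivious programs with bounded repetition \cite{RazObl}, to one-sided approximations \cite{RazPartial} and, with pathwidth as the parameter, to all monotone {\sc cnf}s of bounded arity and degree \cite{ACMS}. As far as we know, the correct constant was not known even for {\sc obdd}s, for which recent work still uses the exponent $k/4$ \cite{KM}. In the other direction, the results of Groenland et al.\ \cite{GJNW} bound the pathwidth by $(k+1)\log_3 n+1$, which gives {\sc obdd}s of size $O_k(n^{1+(k+1)\log_3 2})$.

Our main result (Theorem \ref{main}) is that the lower bound of \cite{Raz} holds with $c=\log_2 3=1.58\ldots$ for every $k\geq 1$. The hard formulas are again monotone $2$-{\sc cnf}s, and the degree of their graphs is $3$ instead of $5$. We also remove the additive constant from the exponent of the upper bound (Theorem \ref{upper}). Let $\alpha_k$ be the worst-case exponent of {\sc nrobp} size at treewidth $k$. The two theorems give
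\begin{equation}\label{window}
k\log_3 2\;<\;\log_3(2^k+1)\;\leq\;\alpha_k\;\leq\;k\log_3 2+2^{5-k/8}.
\end{equation}
Thus $\alpha_k=k\log_3 2+2^{-\Theta(k)}$, and the constant $c$ cannot be improved.

We do not determine the position of $\alpha_k$ within this interval. We do prove that $\alpha_k$ is exactly the worst-case exponent of {\sc obdd}s as well (Theorem \ref{equal}). So neither non-determinism nor a flexible variable order changes the exponent. Our methods also cover growing $k$ (Theorem \ref{range}), and this sharpens the separation between {\sc nrobp}s and decision-{\sc dnnf}s given in \cite{Raz}. Finally, we observe that for graphs of degree $3$ the lower bound becomes false if the read-once restriction is semantic rather than syntactic.

\subsection{Overview of the proofs}
The lower bound follows the plan of \cite{Raz}. One theorem bounds the size of a program by a graph parameter, and another constructs graphs of small treewidth on which this parameter is large. Three ideas come from that paper: a node of the program forces an end of every edge crossing its cut, a random vertex cover is unlikely to contain many forced vertices, and the hard graphs consist of linked copies of a tree. Our task is to carry out the plan without losing a constant factor in the exponent.

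In the first theorem (Theorem \ref{engine}) we subdivide the edges of the graph, which does not increase its treewidth. We then use a random vertex cover that alternates along the subdivided edges and only rarely changes phase. Forced vertices that are far apart behave almost like independent fair coins, so each contributes almost a full bit, whatever the degree. We add up these contributions over all the cuts of a computational path, instead of taking the largest one. We also avoid making the program uniform, which would cost a factor of $n$.

In the second theorem (Theorem \ref{graphs}) we take $k$ copies of a tree and link them only at the leaves. The analysis is a weighted version of the classical three-branch argument for the pathwidth of trees \cite{EST}: tripling the number of vertices multiplies the lower bound by slightly more than $2^k$.

For the upper bound we follow a path in a tree decomposition and treat the subtrees hanging off it recursively, as in \cite{GJNW}. Done directly, this stores a whole bag of $k+1$ variables per level of recursion. We show that $k$ variables suffice for the expensive part of the computation.

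Section 2 contains the definitions. Section 3 states the main results and derives the lower bound from the two theorems above, which are proved in Sections 4 and 5. Section 6 proves the upper bound, and Section 7 contains the remaining results.

\section{Preliminaries}
Logarithms without a base are binary. A subscript $k$ in $O_k$ or $\Omega_k$ means that the hidden constant may depend on $k$.

\begin{definition}
A {\sc nrobp} is a directed acyclic multigraph with one root and one leaf. Some of its arcs are labelled with literals, and no variable occurs twice on a directed path. It accepts an assignment if some root-leaf path has all its literals true under this assignment. Its \emph{size} is the number of its nodes.
\end{definition}

This is the model of \cite{Raz}. A traditional read-once program for a satisfiable formula, with or without guessing nodes, takes this form once we delete the nodes that cannot reach the accepting sink. This applies in particular to {\sc obdd}s, whose size we also measure in nodes. Counting arcs instead would not affect our exponents.

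The \emph{primal graph} of a {\sc cnf} has the variables as vertices, and joins two of them if they share a clause. The treewidth of a {\sc cnf} is that of its primal graph. For a graph $G$ without isolated vertices, let
\[
\phi(G)=\bigwedge_{uv\in E(G)}(u\vee v).
\]
Its primal graph is $G$. We identify an assignment with its set of true variables, so the satisfying assignments of $\phi(G)$ are the vertex covers of $G$.

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $B(t)\subseteq V(G)$ for each node $t$. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The treewidth of $G$ is the least $k$ for which there is a tree decomposition with bags of at most $k+1$ vertices. We use the following standard facts, for $k\geq1$.
\begin{itemize}
\item A graph with $n$ vertices and treewidth at most $k$ has at most $kn$ edges, and all its subdivisions have treewidth at most $k$.
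\item If moreover $n>k$, the graph has a \emph{smooth} tree decomposition, in which every bag has $k+1$ vertices and adjacent bags share exactly $k$ of them \cite{Bod}. The bags of a subtree with $N$ nodes then contain $N+k$ vertices in total.
\end{itemize}

\section{The parameterized lower bound}
Our main result is the following.

\begin{theorem}\label{main}
For every $k\geq 1$ there is an infinite class of graphs $G$, of max-degree at most $3$ and treewidth at most $k$, such that every {\sc nrobp} computing $\phi(G)$ has size $\Omega_k(n^{\log_3(2^k+1)})$, where $n=|V(G)|$. In particular, the size is at least $n^{k\log_3 2}$ for all but finitely many graphs of the class.
\end{theorem}

It is matched by an upper bound for arbitrary {\sc cnf}s, proved in Section \ref{secupper}.

\begin{theorem}\label{upper}
For every $k\geq1$, every {\sc cnf} with $n$ variables and treewidth at most $k$ has an {\sc obdd} of size $O_k(n^{k\log_3 2+\varepsilon_k})$, where $\varepsilon_k=2^{5-k/8}$.
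\end{theorem}

Both proofs use the same graph parameter.

\begin{definition}{\bf Cost of a graph.}
For $F\subseteq E(G)$, let $\partial F$ be the set of vertices incident both with an edge in $F$ and with an edge outside $F$. For an ordering $e_1,\dots,e_m$ of $E(G)$, write $E_i=\{e_1,\dots,e_i\}$. For a real $\beta\geq1$, let
\[
\cost_\beta(G)=\min\sum_{i=1}^m\beta^{|\partial E_i|},
\]
where the minimum is over all orderings of $E(G)$.
\end{definition}

\paragraph{Remark.} Minimizing $\max_i|\partial E_i|$ instead gives the linear width of $G$ \cite{Thilikos}. A related parameter, defined through edge orderings, governs the size of {\sc nrobp}s for Tseitin formulas \cite{IRSS}.

\medskip
Let $G^{(p)}$ be the graph obtained from $G$ by subdividing each edge with $4p$ new vertices.

\begin{theorem}\label{engine}
Let $G$ be a graph without isolated vertices, let $p\geq3$ be an integer, and let $\beta=2/(1+3/p)$. Then every {\sc nrobp} computing $\phi(G^{(p)})$ has size at least $\cost_\beta(G)$.
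\end{theorem}

Call a graph \emph{$s$-joined} if there is an edge between any two disjoint sets of $s$ vertices. For example, a complete graph is $1$-joined.

\begin{theorem}\label{graphs}
Let $k,s,h\geq1$ be integers with $2s-2\leq k$, and let $L$ be an $s$-joined graph on $\{1,\dots,k\}$. There is a graph $G_h(L)$ without isolated vertices, of max-degree at most $3$ and treewidth at most $k$, with at least $3^h$ and at most $2(k+|E(L)|)3^h$ vertices, such that for every $\beta\geq1$,
\[
\cost_\beta(G_h(L))\geq(\beta^{k-2s+2}+2)^h.
\]
\end{theorem}

Since $G_h(L)$ has at most $3(k+|E(L)|)3^h$ edges, for $p\geq3$ we have
\begin{equation}\label{count}
|V(G_h(L)^{(p)})|\leq 13p\,(k+|E(L)|)\,3^h.
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.}
Take $L=K_k$, $s=1$ and $p=3k2^k$, and consider the graphs $G_h(L)^{(p)}$ for $h\geq1$. They have max-degree at most $3$ and treewidth at most $k$. By (\ref{count}), they have $n=O_k(3^h)$ vertices. For $\beta=2/(1+3/p)$ we have
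\[
\beta^k\geq2^k(1-3k/p)=2^k-1.
\]
By Theorems \ref{engine} and \ref{graphs}, every {\sc nrobp} for $\phi(G_h(L)^{(p)})$ has size at least
\[
(2^k+1)^h=(3^h)^{\log_3(2^k+1)}=\Omega_k(n^{\log_3(2^k+1)}).
\]
The last assertion follows because $\log_3(2^k+1)>k\log_3 2$. $\blacksquare$

\section{Proof of Theorem \ref{engine}}
Let $H=G^{(p)}$, let $m=|E(G)|$, and let $Z$ be a {\sc nrobp} computing $\phi(H)$. We call the vertices of $G$ \emph{original}. The $4p$ vertices subdividing an edge $e$ are the \emph{inner} vertices of $e$.

The vertices occurring positively on a root-leaf path of $Z$ form a vertex cover of $H$, because $Z$ accepts the assignment that makes exactly these vertices true. For a node $a$ of $Z$ we define two sets.
\begin{itemize}
\item $X(a)$ consists of the vertices that occur, with either sign, on \emph{some} path from the root to $a$. By the read-once property, none of them occurs on a path from $a$ to the leaf.
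\item $S(a)$ consists of the vertices that occur positively on \emph{every} root-leaf path through $a$.
\end{itemize}

We need three lemmas. The first is the argument of \cite[Lemma 1]{Raz}, without the assumption of uniformity.

\begin{lemma}\label{forced}
Every edge of $H$ with exactly one end in $X(a)$ has an end in $S(a)$.
\end{lemma}

\noindent{\bf Proof.}
Let $uv$ be an edge with $u\in X(a)$ and $v\notin X(a)$, and suppose that neither end is in $S(a)$. Then there is a path from the root to $a$ on which $u$ does not occur positively, and a path from $a$ to the leaf on which $v$ does not occur positively. The vertex $v$ does not occur on the first path at all, and $u$ does not occur on the second. Their concatenation is a root-leaf path whose positive vertices do not cover $uv$, a contradiction. $\blacksquare$

\medskip
Say that $X\subseteq V(H)$ \emph{represents} $F\subseteq E(G)$ if every $e\in F$ has at least $p$ inner vertices in $X$, and every $e\notin F$ has at least $p$ inner vertices outside $X$.

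\begin{lemma}\label{order}
For every root-leaf path $P$ of $Z$ there are an ordering $e_1,\dots,e_m$ of $E(G)$ and distinct nodes $a_1,\dots,a_m$ of $P$ such that $X(a_i)$ represents $E_i$ for all $i$.
\end{lemma}

\noindent{\bf Proof.}
The inner vertices of an edge $e$ span a matching of size $2p$, so at least $2p$ of them occur on $P$. Associate with $e$ the arc of $P$ that carries the $p$-th of these occurrences. Distinct edges get distinct arcs. Order the edges as their arcs appear on $P$, and let $a_i$ be the head of the arc of $e_i$.

If $e\in E_i$, then at least $p$ inner vertices of $e$ occur on $P$ before $a_i$, and they belong to $X(a_i)$. If $e\notin E_i$, then at least $p$ of them occur after $a_i$, and they do not belong to $X(a_i)$. $\blacksquare$

\medskip
We now define a random vertex cover $C$ of $H$. Number the inner vertices of each edge $e$ consecutively along its path. Independently for each $e$, choose a uniformly random residue modulo $p$, and put the inner vertices of $e$ whose numbers have this residue into a set $W$. Each inner vertex belongs to $W$ with probability $1/p$, and any $p$ consecutive inner vertices include a vertex of $W$.

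Call the components of $H-W$ \emph{cells}. Each cell is a tree containing at most one original vertex. Independently for each cell, choose one of its two colour classes by a fair coin (one class may be empty). Let $C$ be the union of $W$ and the chosen classes. Then $C$ is a vertex cover. Given $W$, vertices of distinct cells belong to $C$ independently, each with probability $1/2$.

\begin{lemma}\label{prob}
Suppose that $X$ represents $F$, and that $S\subseteq V(H)$ contains an end of every edge of $H$ with exactly one end in $X$. Then $\Pr(S\subseteq C)\leq\beta^{-|\partial F|}$.
\end{lemma}

\noindent{\bf Proof.}
Refer to $X$ and $V(H)\setminus X$ as the two \emph{sides}. For each $v\in\partial F$ choose an edge $e(v)$ of $G$ incident with $v$, taking $e(v)\notin F$ if $v\in X$, and $e(v)\in F$ if $v\notin X$. Then at least $p$ inner vertices of $e(v)$ are on the side opposite to $v$. Note also that $e(u)=e(v)$ implies that $u$ and $v$ are on the same side.

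Walk along the path of $e(v)$, starting at $v$. Let $I_v$ be the segment from the first to the last inner vertex on the side opposite to $v$. It consists of at least $p$ consecutive inner vertices, so it always meets $W$. The edge by which the walk enters $I_v$ joins the two sides. Let $y_v$ be an end of this edge that belongs to $S$. These choices do not depend on $W$.

We claim that if $u\neq v$ and $y_u,y_v\notin W$, then $y_u$ and $y_v$ lie in different cells. A vertex of $W\cap I_v$ lies between $y_v$ and the other end of $e(v)$. Hence the only original vertex that the cell of $y_v$ can contain is $v$, and likewise for $u$. A common cell would therefore contain no original vertex, and would consist of inner vertices of a single edge $e(u)=e(v)$. But then $u$ and $v$ are on the same side, so $I_u$ and $I_v$ are the same segment, entered from opposite ends. A vertex of $W$ in this segment lies between $y_u$ and $y_v$, a contradiction.

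Let $w=|\partial F|$, and let $D$ be the number of $v\in\partial F$ with $y_v\in W$. By the claim,
\[
\Pr(S\subseteq C)\leq 2^{-w}\,\mathbb{E}[2^D].
\]
Write $D=\sum_e D_e$, where $D_e$ counts only the vertices $v$ with $e(v)=e$. The variables $D_e$ are independent. If $j\in\{0,1,2\}$ vertices $v$ have $e(v)=e$, then $D_e\leq j$ and $\Pr(D_e>0)\leq j/p$. Thus
\[
\mathbb{E}[2^{D_e}]\leq1+(2^j-1)j/p\leq(1+3/p)^j.
\]
Multiplying over $e$ gives $\mathbb{E}[2^D]\leq(1+3/p)^w$, as required. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{engine}.}
For every vertex cover $C$ fix a root-leaf path $P_C$ whose literals are true under $C$. For the random cover $C$, let $\pi(a)$ be the probability that $P_C$ passes through $a$. If it does, then $S(a)\subseteq C$. So by Lemmas \ref{forced} and \ref{prob}, we have $\pi(a)\leq\beta^{-|\partial F|}$ whenever $X(a)$ represents $F$.

By Lemma \ref{order}, every possible outcome $C$ therefore satisfies
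\[
\sum_{a\in P_C}\frac1{\pi(a)}\geq\cost_\beta(G).
\]
The expectation of the left-hand side is the number of nodes $a$ with $\pi(a)>0$, which is at most the size of $Z$. $\blacksquare$

\section{Proof of Theorem \ref{graphs}}
We first define rooted trees $T_h$. The tree $T_0$ is a single node, which is both its root and its leaf. The tree $T_h$ consists of three copies of $T_{h-1}$, a new root $r$, and a new node $r'$. The children of $r$ are $r'$ and the root of the first copy. The children of $r'$ are the roots of the other two copies. Thus $T_h$ has max-degree at most $3$, has $3^h$ leaves, and has $2\cdot3^h-1$ nodes.

Fix an ordering of $E(L)$. The graph $G_h(L)$ is built in three steps.
\begin{enumerate}
\item Take $k$ disjoint copies of $T_h$, and write $t^i$ for the node $t$ in the $i$-th copy.
\item For each leaf $x$ and each $i$, add a path that starts at $x^i$ and continues through new vertices $x^i_f$, one for each edge $f$ of $L$ incident with $i$, in the fixed order. This path, including $x^i$, is the \emph{tail} $R^i_x$.
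\item For each leaf $x$ and each edge $f=ij$ of $L$, join $x^i_f$ to $x^j_f$.
\end{enumerate}
The graph has max-degree at most $3$ and no isolated vertices. It has exactly $k(2\cdot3^h-1)+2|E(L)|3^h$ vertices.

\begin{lemma}\label{tw}
The treewidth of $G_h(L)$ is at most $k$.
\end{lemma}

\noindent{\bf Proof.}
Give each node $t$ of $T_h$ the bag $\{t^1,\dots,t^k\}$. For each edge $tu$ of $T_h$, connect the bags of $t$ and $u$ by the path of bags $\{t^1,\dots,t^i,u^i,\dots,u^k\}$ for $i=k,\dots,1$.

To the bag of each leaf $x$ attach a further path of bags, as follows. Keep a current vertex on each tail $R^i_x$, initially $x^i$. For each edge $f=ij$ of $L$ in order, advance to $x^i_f$ on the $i$-th tail and then to $x^j_f$ on the $j$-th tail. At each advance create a bag with the $k$ current vertices and the new one. The second bag created for $f$ contains both $x^i_f$ and $x^j_f$. The result is a tree decomposition with bags of size at most $k+1$. $\blacksquare$

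\medskip
Given an ordering of the leaves of $T_h$ and a leaf $x$, let $d(x)$ be the largest number of vertex-disjoint paths of $T_h$, each joining a leaf before $x$ to a leaf after $x$.

\begin{lemma}\label{three}
For every ordering of the leaves of $T_h$ and every real $b\geq1$, we have $\sum_x b^{d(x)}\geq(b+2)^h$.
\end{lemma}

\noindent{\bf Proof.}
We use induction on $h$, the case $h=0$ being trivial. For $h\geq1$, give each of the three copies of $T_{h-1}$ the induced ordering. By induction, each copy contributes at least $(b+2)^{h-1}$ to the sum.

Some copy contains neither the first nor the last leaf of $T_h$. The path between these two leaves avoids that copy. So for every leaf $x$ of that copy, $d(x)$ exceeds the corresponding number within the copy by at least one. This copy thus contributes at least $b(b+2)^{h-1}$, and the total is at least $(b+2)^h$. $\blacksquare$

\medskip
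Now fix an ordering $e_1,\dots,e_m$ of the edges of $G_h(L)$. Let $J^i_x$ be the smallest interval containing the positions of all the edges that have an end in $R^i_x$.

\begin{lemma}\label{times}
There are distinct positions $\tau(x)\in\{1,\dots,m\}$, one for each leaf $x$, such that at most $s-1$ of the intervals $J^1_x,\dots,J^k_x$ start after $\tau(x)$, and at most $s-1$ of them end before $\tau(x)$.
\end{lemma}

\noindent{\bf Proof.}
Let $\tau(x)$ be the $s$-th largest of the $k$ left endpoints, counted with multiplicity. Then at most $s-1$ intervals start after $\tau(x)$, and at least $s$ start at or after $\tau(x)$.

Suppose that $s$ intervals end before $\tau(x)$. As $L$ is $s$-joined, it has an edge $f=ij$ such that $J^i_x$ ends before $\tau(x)$ and $J^j_x$ starts at or after $\tau(x)$. This is impossible, since both intervals contain the position of the edge $x^i_fx^j_f$.

Finally, $e_{\tau(x)}$ has an end in a tail of $x$. Since $h\geq1$, no edge meets tails of two different leaves, so the positions are distinct. $\blacksquare$

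\medskip
\noindent{\bf Proof of Theorem \ref{graphs}.}
It remains to bound the cost. Order the leaves by $\tau$. Fix a leaf $x$, and consider a path of $T_h$ joining leaves $y$ and $z$ with $\tau(y)<\tau(x)<\tau(z)$. By Lemma \ref{times}, there are at least $k-2s+2$ indices $i$ for which $R^i_y$ meets an edge in $E_{\tau(x)}$ and $R^i_z$ meets an edge outside $E_{\tau(x)}$.

For such an $i$, the $i$-th copy of the path together with $R^i_y$ and $R^i_z$ is a connected set meeting edges of both kinds. It therefore contains a vertex of $\partial E_{\tau(x)}$. These connected sets are disjoint for different $i$, and also for vertex-disjoint paths of $T_h$. Hence $|\partial E_{\tau(x)}|\geq(k-2s+2)\,d(x)$.

The positions $\tau(x)$ are distinct, so Lemma \ref{three} with $b=\beta^{k-2s+2}$ gives
\[
\sum_{i=1}^m\beta^{|\partial E_i|}\geq\sum_x b^{d(x)}\geq(b+2)^h. \qquad\blacksquare
\]

\section{Proof of Theorem \ref{upper}}\label{secupper}
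We begin with a weighted form of the standard construction of an {\sc obdd} from a path decomposition \cite{FPV}.

\begin{lemma}\label{obdd}
A {\sc cnf} with $n$ variables and primal graph $G$ has an {\sc obdd} of size at most $3\,\cost_2(G)+n+2$.
\end{lemma}

\noindent{\bf Proof.}
Take an ordering of $E(G)$ attaining $\cost_2(G)$. Order the variables by putting the isolated vertices first and then sorting the others by their first incident edge. For each variable $x$, it suffices to have one node for each satisfiable subfunction obtained by assigning the variables before $x$. Such a subfunction is determined by the values of the assigned variables that have an unassigned neighbour.

If $x$ is isolated, there is at most one such subfunction. Otherwise let $e_i$ be the first edge incident with $x$. An assigned variable with an unassigned neighbour either belongs to $\partial E_{i-1}$ or also has $e_i$ as its first edge. So the at most two variables with first edge $e_i$ need at most $(1+2)\,2^{|\partial E_{i-1}|}$ nodes together. Now sum over $i$, use $\partial E_0=\partial E_m=\emptyset$, and add the two sinks. $\blacksquare$

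\medskip
Let $G$ have $n>k$ vertices and treewidth at most $k$. Fix a smooth tree decomposition $T$ of $G$, and put $q=2^k$. Consider a subtree $U$ of $T$ with an ordering of its nodes. A vertex of $G$ is \emph{live} at $t\in U$ if it belongs both to a bag of $U$ at or before $t$ and to a bag of $U$ at or after $t$. Let $\ell(t)$ be the number of vertices live at $t$. Let $A(U)$ be the minimum of $\sum_{t\in U}2^{\ell(t)}$ over all orderings of $U$.

Assign each edge of $G$ to a node whose bag contains it, and list the edges according to an optimal ordering of $T$. If $e_i$ is assigned to $t$, then every vertex of $\partial E_i$ is live at $t$. Each node receives at most $\binom{k+1}{2}\leq k^2$ edges, so
\begin{equation}\label{costA}
\cost_2(G)\leq k^2A(T).
\end{equation}

The induction needs a more general quantity. Let $M$ be a multiset of nodes of $U$, called \emph{marks}. Along with the ordering of $U$, we choose a direction for each mark. A \emph{left} mark at $y$ \emph{charges} all the nodes strictly before $y$, and a \emph{right} mark at $y$ charges all the nodes strictly after $y$. Let $\mu(t)$ be the number of marks charging $t$, and define
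\[
A(U,M)=\min\sum_{t\in U}2^{\ell(t)+\mu(t)},
\]
where the minimum is over all orderings and all choices of directions. Then $A(U,\emptyset)=A(U)$ and $A(U,M)\leq2^{|M|}A(U)$. Informally, a mark stands for one additional variable that has to be stored on only one side of the marked node.

We split $U$ as follows. Let $x$ be a centroid of $U$, so that every component of $U-x$ has at most $|U|/2$ nodes. Let $U_1,U_2,U_3$ be the three largest components in non-increasing order of size, taking missing ones to be empty. Then $|U_3|\leq|U|/3$, and every further component has at most $|U|/4$ nodes.

Root $U$ at $x$. For $i\in\{1,2,3\}$, let $Q_i$ be the path through $x$ that enters the two components $U_j$ with $j\neq i$. In each of them it keeps moving to a child with a largest subtree until it reaches a leaf. (If $U_j$ is empty, the path ends at $x$ on that side.) A component of $U-Q_i$ inside such a $U_j$ has at most $|U_j|/2$ nodes. Hence \emph{every component of $U-Q_i$ other than $U_i$ has at most $|U|/4$ nodes}. Summing over these components $H$, put
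\[
\rho_i=2q\Bigl(|Q_i|+\sum_{H\neq U_i}A(H)\Bigr).
\]

\begin{lemma}\label{rec}
Let $M_i$ consist of the marks of $M$ in $U_i$, together with a new mark at the neighbour $y$ of $x$ in $U_i$. Then
\[
A(U,M)\leq2^{|M|}\rho_i+q\,A(U_i,M_i),
\]
where the last term is $0$ if $U_i$ is empty.
\end{lemma}

\noindent{\bf Proof.}
Take an ordering and directions attaining $A(U_i,M_i)$. For every other component $H$ of $U-Q_i$, take an ordering attaining $A(H)$. The \emph{group} of a node $z\in Q_i$ consists of $z$ and the components of $U-Q_i$ attached to $z$.

Order $U$ by listing the groups along $Q_i$, keeping each component contiguous and in its chosen order. Within the group of $x$, put $U_i$ last if the new mark is a left mark, and first otherwise. The marks of $M$ in $U_i$ keep their directions. The other marks of $M$ are directed away from $U_i$, so they charge no node of $U_i$.

Let $z\in Q_i$. Every component of $U-z$ is contiguous in this ordering, and a vertex outside $B(z)$ occurs in at most one of these components. Therefore only the vertices of $B(z)$ are live at $z$. For the same reason, if $t$ is in a component $H$ of $U-Q_i$ attached to $z$, then a vertex live at $t$ either belongs to $B(z)$ or is already live at $t$ in the ordering of $H$. Since $|B(z)|=k+1$, the nodes outside $U_i$ contribute at most $2^{|M|}\rho_i$.

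Now let $t\in U_i$. Call a vertex \emph{additional} if it is live at $t$ in $U$ but not in $U_i$. We have just seen that the additional vertices belong to $B(x)$, so there are at most $k+1$ of them. We claim that there are at most $k$ if the new mark does not charge $t$.

By symmetry, assume that the new mark is a left mark. Then $y$ is at or before $t$, and the nodes after $U_i$ form a single, possibly empty, component $Y$ of $U-x$. An additional vertex $v$ cannot occur in a bag of $U_i$ at or after $t$. Otherwise, being in $B(x)$, it would also be in $B(y)$, and so would be live at $t$ in $U_i$. Hence $v$ occurs in a bag of $Y$, and therefore in the bag of the neighbour of $x$ in $Y$. That bag shares $k$ vertices with $B(x)$, which proves the claim.

In both cases $\ell(t)+\mu(t)$ increases by at most $k$ when we pass from $(U_i,M_i)$ to $(U,M)$. Thus $U_i$ contributes at most $q\,A(U_i,M_i)$. $\blacksquare$

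\medskip
If we simply pay a factor of $2$ for the new mark, we get a bound that is essentially the one implied by \cite{GJNW}. We need it in terms of $|U|/k$.

\begin{lemma}\label{simple}
If $j\geq0$ is an integer and $|U|\leq k3^j$, then $A(U)\leq4^k(2q)^j|U|$.
\end{lemma}

\noindent{\bf Proof.}
For $j=0$ the bags of $U$ contain at most $2k$ vertices, and the bound follows. For $j\geq1$, Lemma \ref{rec} with $M=\emptyset$ and $i=3$ gives
\[
A(U)\leq2q\Bigl(|Q_3|+\sum_H A(H)\Bigr),
\]
where $H$ now ranges over all the components of $U-Q_3$. Each of them has at most $|U|/3$ nodes, so the lemma follows by induction. $\blacksquare$

\medskip
To avoid this factor of $2$, we choose $i$ so that the marks do not accumulate.

\begin{lemma}\label{sharp}
Let $k\geq32$ and $\gamma=3\cdot2^{-k/8}$. Define $\alpha$ by $3^\alpha=q\exp(3\gamma)$, and put $K=2^{k+3}/\gamma$. Then for all $U$ and $M$,
\[
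A(U,M)\leq K\,|U|^\alpha\exp(\gamma2^{|M|}).
\]
\end{lemma}

\noindent{\bf Proof.}
Write $N=|U|$, $m=|M|$ and $\Phi=KN^\alpha\exp(\gamma2^m)$. We use induction on $N$, together with the inequality $\gamma2^m\leq\exp(\gamma2^m)$. If $N\leq3$, then at most $k+3$ vertices are live at any node, and $A(U,M)\leq N2^{k+3}2^m\leq\Phi$.

Let $N\geq4$. We bound the two terms in Lemma \ref{rec} separately. Regard the nodes of $Q_i$ as pieces of size $1$, and the components $H\neq U_i$ as pieces of size $|H|$. All the pieces have size at most $N/4$, and their total size is at most $N$. By induction,
\[
\rho_i\leq2qK\exp(\gamma)\,N(N/4)^{\alpha-1}=8q4^{-\alpha}\exp(\gamma)KN^\alpha.
\]
Since $\alpha\geq k\log_3 2\geq5k/8$, we have $8q4^{-\alpha}\leq8\cdot2^{-k/4}\leq\gamma^2$. Thus for every $i$,
\begin{equation}\label{first}
2^m\rho_i\leq\gamma\exp(\gamma)\,\Phi.
\end{equation}

Let $m_i$ be the number of marks of $M$ in $U_i$, and put $\Phi_i=K|U_i|^\alpha\exp(\gamma2^{m_i+1})$. By induction, the last term in Lemma \ref{rec} is at most $q\Phi_i$. As $m_1+m_2+m_3\leq m$, we have $\sum_i(2^{m_i}-1)\leq2^m-1$. Consequently
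\[
\frac13\sum_{i=1}^3 2^{m_i+1}\leq\frac23(2^m+2)\leq2^m+1.
\]
Also $|U_1||U_2||U_3|\leq(N/3)^3$. Hence the geometric mean of $\Phi_1,\Phi_2,\Phi_3$ is at most $3^{-\alpha}\exp(\gamma)\Phi$. So for some $i$,
\begin{equation}\label{second}
q\Phi_i\leq q3^{-\alpha}\exp(\gamma)\,\Phi=\exp(-2\gamma)\,\Phi.
\end{equation}
Finally, $\gamma\leq1/4$, and therefore
\[
\exp(-2\gamma)+\gamma\exp(\gamma)\leq(1-2\gamma+2\gamma^2)+(\gamma+2\gamma^2)\leq1.
\]
Adding (\ref{first}) and (\ref{second}) gives $A(U,M)\leq\Phi$. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{upper}.}
We may assume $n>k$. By Lemma \ref{obdd} and (\ref{costA}), it suffices to bound $A(T)$, where $|T|\leq n$.

If $k<32$, then Lemma \ref{simple} gives $A(T)=O_k(n^{1+(k+1)\log_3 2})$. This is enough because $\varepsilon_k\geq2$. If $k\geq32$, then Lemma \ref{sharp} gives $A(T)=O_k(n^\alpha)$, where
\[
\alpha=k\log_3 2+3\gamma/\ln3\leq k\log_3 2+\varepsilon_k. \qquad\blacksquare
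\]

\section{Comparison between the models}
Let $\NR(k,n)$ be the largest size of a smallest {\sc nrobp} for $\phi(G)$, over graphs $G$ with at most $n$ vertices and treewidth at most $k$. Let $\OB(k,n)$ be the largest size of a smallest {\sc obdd}, over all {\sc cnf}s with at most $n$ variables and treewidth at most $k$. Clearly $\NR(k,n)\leq\OB(k,n)$. The worst-case size of {\sc nrobp}s over all such {\sc cnf}s lies between these two numbers.

\begin{theorem}\label{equal}
For every $k\geq1$ there is a constant $D_k$ such that for all $n\geq2$,
\[
\OB(k,n)\leq9\,\NR(k,\lceil D_kn\log n\rceil)+n+2.
\]
Consequently, $\log\NR(k,n)/\log n$ and $\log\OB(k,n)/\log n$ have the same upper limit $\alpha_k$ as $n\to\infty$, and $\alpha_k$ satisfies (\ref{window}).
\end{theorem}

\noindent{\bf Proof.}
Let $G$ be the primal graph of a {\sc cnf} attaining $\OB(k,n)$, with its isolated vertices removed. By Lemma \ref{obdd}, $\OB(k,n)\leq3\,\cost_2(G)+n+2$, so we may assume that $G$ has an edge. Put $p=3\lceil\log\cost_2(G)\rceil+3$ and $\beta=2/(1+3/p)$. By (\ref{costA}) and Lemma \ref{simple}, $p=O_k(\log n)$. Hence $G^{(p)}$ has $O_k(n\log n)$ vertices.

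We claim that $\cost_\beta(G)\geq\cost_2(G)/3$. Note that $\beta^w\geq2^w/3$ for $0\leq w\leq p/3$. This settles the claim for orderings with $|\partial E_i|\leq p/3$ for all $i$. For any other ordering, a single term is already at least $\beta^{p/3}\geq2^{p/3}/3\geq\cost_2(G)/3$.

Theorem \ref{engine} now gives the stated inequality. The remaining assertions follow from Theorems \ref{main} and \ref{upper}, using $\log_3(2^k+1)\geq1$ to absorb the term $n+2$. $\blacksquare$

\medskip
The next theorem allows $k$ to grow with $n$.

\begin{theorem}\label{range}
For every $\varepsilon>0$ there is $k_0$ such that, whenever $k\geq k_0$ and $n\geq k_0k$,
\[
(1-\varepsilon)\,k\log_3\frac nk\leq\log\NR(k,n)\leq\log\OB(k,n)\leq(1+\varepsilon)\,k\log_3\frac nk.
\]
The lower bound is attained by graphs of max-degree at most $3$.
\end{theorem}

\noindent{\bf Proof.}
Use Lemma \ref{obdd}, inequality (\ref{costA}), and Lemma \ref{simple} with $j=\lceil\log_3(n/k)\rceil$. They give
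\[
\log\OB(k,n)\leq(k+1)\log_3(n/k)+\log n+O(k)\leq(k+3)\log_3(n/k)+O(k),
\]
which implies the upper bound.

For the lower bound, fix $0<\delta\leq1/4$ and put $s=\lceil\delta k\rceil$. Let the edges of $L$ be $\lceil k/\delta^2\rceil$ independent, uniformly random pairs of distinct elements of $\{1,\dots,k\}$. One such pair joins two given disjoint $s$-sets with probability at least $2\delta^2$. There are at most $3^k$ choices of the two sets, and $3^k\exp(-2k)<1$. So some outcome $L$ is $s$-joined.

Put $p=\lceil3/\delta\rceil$. Then $\beta=2/(1+3/p)\geq2^{1-2\delta}$ and $k-2s+2\geq(1-2\delta)k$. By (\ref{count}), the graph $G_h(L)^{(p)}$ has at most $Dk3^h$ vertices, where $D$ depends only on $\delta$. Take $h=\lfloor\log_3(n/(Dk))\rfloor$. Theorems \ref{engine} and \ref{graphs} give
\[
\log\NR(k,n)\geq(1-2\delta)^2kh.
\]
It remains to choose $\delta$ small enough and then $k_0$ large enough. $\blacksquare$

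\medskip
A {\sc cnf} with $n$ variables and treewidth $k$ has a decision-{\sc dnnf} of size $O(2^kn)$ \cite{Oztok}. Taking $k=\lfloor\log n\rfloor$ in Theorem \ref{range} therefore gives the following. The corresponding bounds in \cite{Raz} are $O(n^5)$ and $n^{\Omega(\log n)}$.

\begin{corollary}
For all large $n$ there is a monotone $2$-{\sc cnf} with at most $n$ variables that has a decision-{\sc dnnf} of size $O(n^2)$ but requires {\sc nrobp}s of size $n^{(1-o(1))\log_3 n}$.
\end{corollary}

We close by showing that Theorem \ref{main} needs the syntactic restriction. A \emph{semantic} {\sc nrobp} has to be read-once only on \emph{consistent} root-leaf paths, those that do not carry two opposite literals. The proof below tests ones and zeros in separate passes, a device taken from the program for exact perfect matching in \cite[Proposition 16.13]{Jukna}.

\begin{proposition}
If $G$ has $n$ vertices, max-degree at most $3$ and treewidth at most $k$, then $\phi(G)$ has a semantic {\sc nrobp} of size $2^{O(k^2)}n^3$.
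\end{proposition}

\noindent{\bf Proof.}
By \cite{RazSplit}, a {\sc cnf} of treewidth $k$ with at most $\Delta$ occurrences of each variable is a conjunction of two {\sc obdd}s of size $2^{O(\Delta k^2)}n$. Apply this to $\phi(G)$. At the price of a factor $O(n)$, make every accepting path of both {\sc obdd}s test all $n$ variables.

Run the first {\sc obdd} with its negative labels erased, and then the second with its positive labels erased. With a counter, which costs another factor $O(n)$, require the two runs to use the same number of originally positive arcs. A root-leaf path then corresponds to sets $C_1$ and $C_2$ of equal size, accepted by the first and the second {\sc obdd} respectively. The path is consistent exactly when $C_1\subseteq C_2$, that is, when $C_1=C_2$. In that case it tests every variable once and accepts precisely the assignment $C_1$. $\blacksquare$

\medskip
Our results leave open whether semantic {\sc nrobp}s, or read-twice programs \cite{RazSplit}, have fixed-parameter size on {\sc cnf}s of bounded treewidth and unbounded degree.

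\end{document}
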